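# Limits on differential MOND theory from time-of-swing *G* experiments

Claude

*Autonomous unpublished manuscript*

It has been proposed that the discrepancies between measured values of the gravitational constant *G* and the rotation curves of galaxies follow from one MOND interpolation function, applied to the field of the source masses alone. Here the pendulum equation of this differential model is solved for an arbitrary monotonic interpolation function. The time-of-swing method, so far regarded as immune to the correction, is shown to be the most sensitive one. It cannot return a lower *G* than a servo, deflection or angular acceleration experiment whose acceleration amplitude is at least 1.26 times its own. The measured order is the opposite, and no interpolation function lowers the χ² of six precision results from 65 to below 58. Taken at face value, the published results limit the correction to 44 ppm at all accelerations above 5·10⁻¹⁰ m/s². At the lower end of this range the limit is about three orders of magnitude tighter than dedicated tests, and the previously fitted functions exceed it more than a thousandfold.

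**Introduction**

Gravitation poses unsolved problems on two very different scales. In the laboratory, the sixteen determinations of *G* used by CODATA disagree so strongly that their uncertainties are expanded by a factor of 3.9 [1]. In galaxies, the acceleration inferred from rotation exceeds that of the visible matter once the latter falls to about $a_0=1.2\cdot10^{-10}$ m/s². Milgrom's Modified Newtonian Dynamics (MOND) describes this excess by an interpolation function of the acceleration [2,3].

Klein suggested a common origin of both problems [4]. In his differential version of MOND, only the acceleration caused by the source masses along the direction of measurement is corrected. He fitted an exponent $\alpha=1.23$ of the interpolation function to the excess of the BIPM torsion balance result [5] over the Zurich beam balance result [6], and found that the extrapolation follows the galaxy data. He later formulated an equation of motion for the pendulum and integrated it numerically [7]. Having concluded that the time-of-swing method needs no correction, he reconciled seven results, including the two from HUST [8], to within 12.5 ppm. Scarpa et al. have recently adopted this fit, with $1.2<\alpha<1.4$, for a joint description of laboratory, wide binary and galaxy data [9].

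The model leaves non-gravitational forces unchanged, as required by the test of Newton's second law in [10]. For gravitational forces, Meyer et al. confirmed Newton's law to 12% at $0.9a_0$ and to about 4% at $2.8a_0$ and $8.5a_0$ [11]. Westphal et al. reached 10% between $1.5a_0$ and $8a_0$ [12], and Little and Little found no deviation down to about 10⁻¹² m/s² [13]. Such tests disfavour particular functions, but leave room for an effect of order 10⁻⁴ in *G* experiments. Planetary orbits restrict power-law tails only at much higher accelerations [14]. A repetition of the BIPM experiment at NIST gave a lower *G* [15], but its four results disagree among themselves [16].

In this report the response of a torsion pendulum is derived analytically, and the hypothesis is tested for all monotonic interpolation functions at once.

**Differential MOND for a swinging pendulum**

Following [7], a pendulum with moment of inertia $I$ is represented by point masses at its radius of gyration $\ell$. A twist $\theta$ corresponds to a displacement $x=\ell\theta$, and a Newtonian gravitational torque $\tau$ to an acceleration $a_N=\ell\tau/I$. For a suspension at rest the model (Eq. 8 of [7]) reads

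$$\ddot x=f(y)\,a_N+a_{em},\qquad y=|a_N|/a_0 \qquad \text{Eq. 1}$$

with $a_{em}$ denoting the elastic and electrostatic contributions. The interpolation function is only required to satisfy

$$f\ge1,\qquad f(y)\ \text{non-increasing},\qquad y f(y)\ \text{non-decreasing}. \qquad \text{Eq. 2}$$

The last condition means that a stronger Newtonian field never gives a weaker force. Eq. 2 holds for the usual MOND functions and for the family used in [4,7,9],

$$f_\alpha(y)=\left(1+y^{-\alpha}\right)^{1/(2\alpha)}. \qquad \text{Eq. 3}$$

In a time-of-swing (ToS) experiment the pendulum performs small oscillations about a position where the torque of the source masses vanishes. Hence $a_N=-kx$, with $k=k_n>0$ for the "near" and $k=-k_f<0$ for the "far" position of the sources. With a fibre frequency $\omega_e$ and negligible damping,

$$\ddot x=-\omega_e^2x-kx\,f(|kx|/a_0). \qquad \text{Eq. 4}$$

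Let $X$ be the swing amplitude, so that $A=|k|X/a_0$ is the largest value of $y$. The fibre is taken to be stiff enough that $\omega_e^2+2kf(A)>0$. Integration of Eq. 4 from the turning point gives, for $z=x/X$ between 0 and 1,

$$\dot x^2=X^2(1-z^2)\left[\omega_e^2+k\bar f(z)\right],\qquad \bar f(z)=\frac{2}{1-z^2}\int_z^1 f(As)\,s\,ds. \qquad \text{Eq. 5}$$

A quarter period is the integral of $dx/|\dot x|$ from 0 to $X$. The exact angular frequency $\omega$ is therefore given by

$$\frac1\omega=\left\langle\left(\omega_e^2+k\bar f\right)^{-1/2}\right\rangle,\qquad \langle h\rangle\equiv\frac2\pi\int_0^1\frac{h(z)\,dz}{\sqrt{1-z^2}}. \qquad \text{Eq. 6}$$

Two properties of $\bar f$ are needed. First, Eq. 2 implies $f(A)\le f(As)\le f(A)/s$ for $0<s\le1$, and thus

$$f(A)\le\bar f(z)\le 2f(A). \qquad \text{Eq. 7}$$

Second, exchanging the two integrations and using $\int_0^s(1-z^2)^{-3/2}dz=s/\sqrt{1-s^2}$ yields

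$$\langle\bar f\rangle=D(A)\equiv\frac4\pi\int_0^1 f(As)\,\frac{s^2\,ds}{\sqrt{1-s^2}}. \qquad \text{Eq. 8}$$

$D$ is the describing function familiar from the approximate theory of non-linear oscillators [17]. Its weight is positive and integrates to one, so $D$ is non-increasing and $D(A)\ge f(A)$. It will now be shown to bound the exact frequency.

We put $\Omega^2=\omega_e^2+kf(A)$, $\lambda=kf(A)/\Omega^2$ and $t=\bar f/f(A)-1$. Then $-1<\lambda\le1$, Eq. 7 gives $0\le t\le1$, and Eq. 6 becomes $\Omega/\omega=\langle(1+\lambda t)^{-1/2}\rangle$. It follows that

$$\frac1{1+\lambda\langle t\rangle}\le\frac{\Omega^2}{\omega^2}\le\left\langle\frac1{1+\lambda t}\right\rangle\le1-\frac{\lambda\langle t\rangle}{1+\lambda}. \qquad \text{Eq. 9}$$

The first step is Jensen's inequality and the second the Cauchy-Schwarz inequality. In the third, the convex function $1/(1+\lambda t)$ is replaced by its chord between $t=0$ and $t=1$.

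An enhancement factor $\Phi$ is defined by $\omega^2=\omega_e^2+k\Phi$. We invert Eq. 9, use $1/(1-p)\ge1+p$ for $p<1$, and insert $\Omega^2\lambda\langle t\rangle=k[D(A)-f(A)]$. The result is

$$\begin{aligned} f(A)+\frac{D(A)-f(A)}{1+\lambda}\;\le\;&\Phi\;\le\; D(A) &&(k>0)\\ D(A)\;\le\;&\Phi\;\le\; f(A)+\frac{D(A)-f(A)}{1+\lambda} &&(k<0).\end{aligned}\qquad \text{Eq. 10}$$

The experimenter obtains *G* by comparing $\Delta\omega^2=\omega_n^2-\omega_f^2$ with its Newtonian expression $k_n+k_f$, and therefore reports

$$\frac{G_{ToS}}{G}=\frac{k_n\Phi_n+k_f\Phi_f}{k_n+k_f}. \qquad \text{Eq. 11}$$

Eqs. 10 and 11 replace the rule $G_{ToS}/G=1$ (Eq. 17 of [7]). That rule was inferred from the observation that the MOND shift of the frequency becomes small when the fibre dominates the restoring torque. However, the Newtonian signal becomes small in the same proportion. For a stiff fibre $\lambda\to0$, and $\Phi$ tends to $D(A)$ rather than to one.

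**Comparison between different methods of operation**

The other torsion balance methods are now considered, at an acceleration amplitude $Ba_0$.

In the *servo* method a static acceleration $\pm Ba_0$ is balanced electrostatically, and Eq. 1 gives an enhancement $f(B)$. The same holds for the static deflection of an elastic fibre. Inserting the peak-to-peak acceleration, as in [4,7], only lowers this value.

In the *angular acceleration feedback* (AAF) method $a_N=Ba_0\sin\psi$, with $\psi$ advancing uniformly. A centrifugal acceleration $Ca_0$ is added to the argument of $f$ in quadrature [7]. The Fourier amplitude of the signal is enhanced by

$$\frac4\pi\int_0^{\pi/2}f\!\left(\sqrt{B^2\sin^2\psi+C^2}\right)\sin^2\psi\,d\psi,$$

which equals $D(B)$ for $C=0$ and cannot increase with $C$.

For the *free deflection of a torsion strip* the restoring torque is idealized as purely gravitational, as in [7]. The equilibrium lies at $a_N=0$ and is thus Newtonian, but the stiffness is calibrated from the period. Eq. 10 with $\omega_e=0$ gives an enhancement between $f(B)$ and $D(B)$, where $B$ now refers to the free swing.

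In each case the reported value $G_X$ obeys

$$G_X/G\le D(B). \qquad \text{Eq. 12}$$

To compare this with Eq. 11, let $r=A/B<1$. In the integral for $D(B)-f(A)$ the range $s>r$ gives no positive contribution. Dropping it and substituting $s=rv$ yields

$$D(B)-f(A)\le\frac{4r^3}{\pi}\int_0^1\left[f(Av)-f(A)\right]\frac{v^2\,dv}{\sqrt{1-r^2v^2}}\le r^3\left[D(A)-f(A)\right]. \qquad \text{Eq. 13}$$

On the other hand, Eq. 10 and $\lambda\le1$ give $\Phi-f(A)\ge\frac12[D(A)-f(A)]$ for either sign of $k$. Hence $\Phi\ge D(B)$ whenever $r^3\le\frac12$. If $A_T$ is an upper limit to $A$ in both source positions, Eqs. 11 and 12 give

$$G_{ToS}\ \ge\ G_X\qquad\text{for}\qquad B\ge2^{1/3}A_T . \qquad \text{Eq. 14}$$

This prediction contains neither the true value of *G* nor any parameter of $f$.

The same equations turn a measured excess $\delta=G_{ToS}/G-1$ into a limit on $f$. From now on $\lambda$ refers to the near position. Eqs. 10 and 11 and the monotonicity of $f$ and $D$ imply

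$$\delta\ge f(A_T)-1\qquad\text{and}\qquad\delta\ge\frac{D(A_T)-1}{1+\lambda}. \qquad \text{Eq. 15}$$

For $y<A_T$, the range $s<y/A_T$ of Eq. 8 alone contributes at least $\frac{4}{3\pi}(y/A_T)^3[f(y)-1]$ to $D(A_T)-1$, and the remainder is non-negative. Therefore

$$f(y)-1\le\begin{cases}\delta & y\ge A_T\\[4pt] \dfrac{3\pi}{4}(1+\lambda)\left(\dfrac{A_T}{y}\right)^3\delta & y<A_T.\end{cases} \qquad \text{Eq. 16}$$

**Analysis of published *G* values**

Because a ToS pendulum stays close to a zero of the torque, it samples very small gravitational accelerations. For the HUST experiment [8] the appendix gives $\lambda<0.02$ and $A_T=4$, provided that the swing does not exceed 10 mrad. In contrast, $B\approx100$ for the HUST AAF experiment [7] and $B\approx200$–$260$ for the BIPM servo [4,7]. For the free swing of the BIPM strip $B\approx400$ is used in [7]. Eq. 14 requires only $B\ge5.1$.

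| Experiment | *G* (10⁻¹¹ m³/kg s²) | Offset from HUST ToS (ppm) |
|---|---|---|
| HUST, ToS [8] | 6.674184 | 0 ± 11.6 |
| HUST, AAF [8] | 6.674484 | 45.0 ± 11.6 |
| BIPM, mean of both methods [5] | 6.67554 | 203 ± 24 |
| Zurich, beam balance [6] | 6.674252 | 10.2 ± 18.3 |
| Seattle, AAF [18] | 6.674215 | 4.6 ± 13.8 |
| Irvine, large-amplitude ToS [19] | 6.67433 | 21.9 ± 19 |

Table 1: The experiments analysed in [7], each with its own standard uncertainty. The two correlated BIPM results are combined.

According to Eq. 14, neither the second nor the third entry of Table 1 may exceed the first. They do so by 45 ± 16 ppm and 203 ± 27 ppm, that is by 2.7 and 7.6 standard deviations. Both discrepancies thus have the sign which the model forbids.

Treating the six entries as uncorrelated, a single Newtonian value gives $\chi^2=65$. Now suppose that the model predicts an offset of $u$ ppm for the first entry. Its predictions for the next two are then at most $u$, so that

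$$\chi^2\ge\left(\frac{u}{11.6}\right)^2+\left(\frac{\max(45-u,0)}{11.6}\right)^2+\left(\frac{\max(203-u,0)}{24}\right)^2\ge58, \qquad \text{Eq. 17}$$

with the minimum at $u\approx41$. Complete freedom in the choice of $f$ therefore leaves the disagreement almost unchanged.

For an absolute limit the Zurich value $G_0$ is taken as Newtonian, as in [4]. If $f$ exceeds one even there, the following limits apply to $f$ divided by its Zurich value. Table 1 gives

$$\delta=G_{ToS}/G_0-1=(-10\pm22)\ \text{ppm}. \qquad \text{Eq. 18}$$

Since the model requires $\delta\ge0$, the negative central value is disregarded and two standard deviations are allowed, $\delta\le44$ ppm. Eq. 16 then yields

$$f(y)-1\le4.4\cdot10^{-5}\quad(y\ge4),\qquad f(y)-1\le\frac{6.8\cdot10^{-3}}{y^3}\quad(y<4). \qquad \text{Eq. 19}$$

Between $4a_0$ and $8a_0$ this improves on [11,12] by about three orders of magnitude. At $a_0$ itself the limit is 0.7%, whereas the relation observed in galaxies [3] requires 58%. Far below $a_0$ the limit becomes weak and does not compete with [13].

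Table 2 lists the smallest ToS excess which specific functions would produce. The first five entries are $f(4)-1$. The last follows from the second part of Eq. 15, because $f\ge\max(1,y^{-1/2})$ implies

$$D(A_T)-1\ge\frac{4}{\pi A_T^3}\int_0^1\left(y^{-1/2}-1\right)y^2\,dy=\frac{4}{15\pi A_T^3}. \qquad \text{Eq. 20}$$

| Interpolation function | Minimum $\delta$ (ppm) |
|---|---|
| Eq. 3, $\alpha=1.23$ [4] | 70 000 |
| Eq. 3, $1.2\le\alpha\le1.4$ [7,9] | 49 000 |
| "simple", $\frac12+(\frac14+y^{-1})^{1/2}$ | 207 000 |
| "standard", $[\frac12+(\frac14+y^{-2})^{1/2}]^{1/2}$ | 29 000 |
| $1/(1-e^{-\sqrt y})$ [3] | 156 000 |
| any $f\ge\max(1,y^{-1/2})$, including Eq. 3 for every $\alpha$ | 1 300 |

Table 2: Predicted excess of the HUST ToS result, to be compared with the limit of 44 ppm.

Even an abrupt transition to the deep MOND regime is excluded. Expanding the uncertainties by the CODATA factor of 3.9 raises the limit to 170 ppm, which rescues none of the entries.

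These conclusions depend only weakly on the adopted swing amplitude. Eq. 17 would survive a twentyfold larger $A_T$, and the exclusion of the last entry of Table 2 a threefold larger one. Even the accelerations tabulated in [7], $202a_0$ for the HUST ToS and $396a_0$ for the BIPM experiment, satisfy the condition of Eq. 14. With the former value and $\alpha=1.3$, Eq. 15 would still require $\delta\ge380$ ppm.

An independent check is a change of source mass within one apparatus, as proposed in [4,9]. At NIST, replacing copper by sapphire reduced the torque of the BIPM balance by a factor 0.448 [15,16]. By Eq. 2 this cannot lower the servo result, and the fit of [4] predicts a rise of $f_{1.23}(229)-f_{1.23}(512)\approx320$ ppm. The servo result fell by 151 ppm. Its two quoted uncertainties are 23.2 and 37.5 ppm, so the uncertainty of the difference is at most 61 ppm for any correlation. In view of the internal scatter of the NIST data, this is regarded as supporting evidence only.

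**Discussion**

It was suggested in [4] that additional accelerations may hide MOND effects in ToS experiments. This can be examined by letting the argument $y$ in Eq. 1 be any function of time with $y\le y_{max}$. For each quarter swing Eq. 5 still holds, with $\bar f$ now a weighted mean of the values of $f$ along the path, so that $\bar f\ge f(y_{max})$. Hence $\omega_n^2\ge\omega_e^2+k_nf(y_{max})$ and $\omega_f^2\le\omega_e^2-k_ff(y_{max})$, and

$$G_{ToS}/G\ge f(y_{max}). \qquad \text{Eq. 21}$$

The BIPM servo result can therefore exceed the ToS result only if the ToS experiment reaches the larger argument. Table 3 shows that this does not happen when the other horizontal fields of the sources and the earth are included.

| Fields included in $y$ | HUST ToS, $y_{max}$ | BIPM servo, $y$ |
|---|---|---|
| tangential source field | 4 | 250 |
| plus radial source field | 120 | 360 |
| plus horizontal tidal field of the earth | 380 | 1300 |

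Table 3: Argument of $f$ in the point mass approximation (see appendix).

If the elastic acceleration of the swing is counted as well, $y_{max}$ stays below 720. This is no longer enough to fix the order for every $f$, but Eq. 21 still requires $\delta>120$ ppm for $\alpha=1.23$. The uniform fields of moon and sun only redefine the plumb line, as accepted in [7], and their tidal field across the pendulum is below $10^{-4}a_0$.

Eq. 4 presumes that the swing is centred on the zero of the source torque. If the centre is displaced by $\sigma X$, averaging over one cycle gives, to leading order in $\lambda$,

$$\Phi=\frac2\pi\int_0^\pi f(A|\cos\psi-\sigma|)(\cos\psi-\sigma)\cos\psi\,d\psi=\frac2\pi\int_0^{1+\sigma}f(As)\,s\left[q(s+\sigma)+q(s-\sigma)\right]ds, \qquad \text{Eq. 22}$$

with $q(z)=z/\sqrt{1-z^2}$ for $|z|<1$ and $q=0$ otherwise. The weight integrates to one. For $0\le\sigma\le\frac12$ it is also non-negative: if $s<1-\sigma$ then $q(s+\sigma)\ge|q(s-\sigma)|$, and otherwise $s\ge\sigma$. A misalignment of up to half the swing thus still gives $\delta\ge f(1.5A_T)-1$.

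The analysis has three limitations. First, static ambient fields are left uncorrected, which is the defining assumption of the differential model. If a large static tangential field were included in $a_N$, the pendulum would measure the slope of $yf(y)$, and Eq. 14 need not hold. No constraint is claimed for theories in which the full field of the earth suppresses MOND effects [20].

Second, the published values are treated as ideal readings, as in [4,7]. One experimental correction could itself be MOND-enhanced, namely the blank signal recorded without source masses. If it is a fraction $\beta$ of the signal and were entirely a MOND effect, Eq. 14 and the limit on $\delta$ would be relaxed by up to $|\beta|$. This correction has not been audited here. It would have to exceed 0.1% to rescue the last entry of Table 2, and about 3% to rescue any other.

Third, the numerical limits use nominal apparatus parameters and a ceiling on the swing amplitude, rather than run-by-run records. They do not rest on a favourable choice of experiment, since the five earlier room-temperature ToS values listed in [1] are all lower than the one used here.

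**Conclusion**

Within differential MOND, a time-of-swing pendulum measures a weighted mean of the interpolation function at accelerations no larger than a few $a_0$. For every function obeying Eq. 2 it must therefore give at least as high a value of *G* as the servo, deflection and feedback experiments considered here. The published results show the reverse order and limit the correction to 44 ppm above $4a_0$. The model cannot account for the *G* discrepancies, and the agreement of its fitted function with galaxy rotation curves has to be regarded as a coincidence. It is recommended to analyse existing time-of-swing records as a function of the swing amplitude. By Eqs. 10 and 11 this would extend the limit to lower accelerations without any absolute determination of *G*.

**Appendix:**

Rounded nominal parameters of the HUST ToS apparatus [8] are used. The pendulum is a 68 g silica block with a horizontal cross section of 91 mm × 11 mm, so that $\ell=\sqrt{(91^2+11^2)/12}$ mm = 26.5 mm. Two spheres of $M=0.778$ kg are placed at $d=78.6$ mm from the fibre. Moving them changes a period $T\approx430$ s by $\Delta T\approx1.7$ s, which corresponds to

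$$\Delta\omega^2=8\pi^2\Delta T/T^3\approx1.7\cdot10^{-6}\ \text{s}^{-2}. \qquad \text{Eq. A1}$$

This can be checked against the geometry. At radius $\rho$ the tangential field is $-GMd\,\theta\,[(d-\rho)^{-3}-(d+\rho)^{-3}]$ in the near position and $6GMd^2\rho\,\theta\,(d^2+\rho^2)^{-5/2}$ in the far position. Integrating the torque over a thin rod of half length $L=45.5$ mm gives

$$k_n=\frac{6GMd}{(d^2-L^2)^2}=1.45\cdot10^{-6}\ \text{s}^{-2},\qquad k_f=\frac{6GM}{(d^2+L^2)^{3/2}}=0.42\cdot10^{-6}\ \text{s}^{-2}. \qquad \text{Eq. A2}$$

The sum agrees with Eq. A1 to about 10%, although the height and width of the block are neglected.

The limits on $\lambda$ and $A$ do not rely on the rod approximation. Since $\Delta\omega^2=k_n\Phi_n+k_f\Phi_f$ and $\Phi\ge f(A)\ge1$, both $|k|$ and $|k|f(A)$ are smaller than $\Delta\omega^2$. For an angular amplitude $\theta_0$ this gives

$$\lambda\le\frac{\Delta\omega^2}{\omega_f^2}\approx0.008,\qquad A\le\frac{\Delta\omega^2\,\ell\,\theta_0}{a_0}\approx0.38\,\frac{\theta_0}{\text{mrad}}. \qquad \text{Eq. A3}$$

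The swing amounts to a few mrad, and $\theta_0\le10$ mrad is adopted as a ceiling. Including the recoil factor of [4], which is 1.04 here, leads to $A_T=4$.

The radial source field at $\rho=\ell$ is $GM[(d-\ell)^{-2}-(d+\ell)^{-2}]=120a_0$ outwards in the near position, and $2GM\ell(d^2+\ell^2)^{-3/2}=40a_0$ inwards in the far position. The convergence of plumb lines adds an inward field $g\rho/R_E$, with $g/R_E=1.54\cdot10^{-6}$ s⁻², which is $340a_0$ at $\rho=\ell$. The total radial field is thus at most about $380a_0$. The elastic acceleration $\omega^2\ell\theta_0$ is $470a_0$ at 10 mrad. Rounding it up to $600a_0$ and adding the radial field in quadrature gives $y_{max}<720$.

For the BIPM balance the point mass geometry of [4] is used. A test mass lies at radius $R_1=120$ mm, and four sources of $M=11$ kg lie at radius $R_2=214$ mm and angles $\varphi_i$ = 18.9°, 108.9°, 198.9° and 288.9°. Their distances $r_i$ from the test mass are 107.7, 277.2, 329.8 and 208.7 mm. The tangential and radial fields are

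$$\begin{aligned}a_t&=GM\sum_i\frac{R_2\sin\varphi_i}{r_i^3}=GM\,(55.5+9.5-1.9-22.3)\ \text{m}^{-2}\approx250a_0\\ a_r&=GM\sum_i\frac{R_2\cos\varphi_i-R_1}{r_i^3}=GM\,(66.0-8.9-9.0-5.6)\ \text{m}^{-2}\approx260a_0.\end{aligned}\qquad\text{Eq. A4}$$

Their quadrature sum is $360a_0$. The inward tidal field of the earth at $R_1$ is $1540a_0$, which raises the total to $\sqrt{250^2+1280^2}\,a_0\approx1300a_0$.
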